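\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Families of counterexamples to the Hasse principle]
{Algebraic families of counterexamples to the Hasse principle in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebraic families of curves over number fields in which every rational member violates the Hasse principle.

We construct non-isotrivial families of this kind in every positive genus and over every number field, which settles a problem going back to Colliot-Th\'el\`ene and Poonen. The violation occurs above every closed point of odd degree, and a single family contains all hyperelliptic curves of the given genus among its geometric fibers.
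\end{abstract}

\maketitle

\section{Introduction}

A variety over a number field violates the Hasse principle if it has a point over every completion but no rational point. Many such curves have been found since the examples of Lind, Reichardt and Selmer. It is harder to make them vary algebraically, because the primes of bad reduction change with the parameter, while local solubility and the global obstruction have to persist for all its rational values.

J.-L. Colliot-Th\'el\`ene and B. Poonen \cite{CTP} proved that there is a non-isotrivial family of genus one curves over $\PP^1_\Q$ all of whose rational fibers violate the Hasse principle. Poonen \cite{Poonen01} then gave an explicit one. Their work raises the following problem.
\begin{quote}
\emph{Given a number field $K$ and an integer $g\geq1$, is there a non-isotrivial family of curves over $\PP^1_K$ whose fiber above each $K$-point is a smooth curve of genus $g$ violating the Hasse principle?}
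\end{quote}

The closest results known to us give a positive answer in the following cases:
\begin{itemize}
\item[-] $K=\Q$, $g>5$ and $4\nmid g$, by N. N. Dong Quan \cite{DQ};
\item[-] $K$ arbitrary and $g\equiv1\pmod 4$, by K. Huang and Y. Liang \cite{HuangLiang}.
\end{itemize}

We answer the question for all $K$ and all $g$, in a stronger form. Rational points of the base are replaced by closed points of odd degree, and non-isotriviality is replaced by surjectivity onto the moduli space of hyperelliptic curves. In this paper a \emph{hyperelliptic curve} is a smooth projective geometrically connected curve of genus $g\geq1$ with a morphism of degree $2$ to $\PP^1$. Over an algebraic closure $\Kbar$ of $K$, this includes all curves of genus $1$ or $2$.

\begin{thm}\label{main}
Let $K$ be a number field and let $g\geq1$. There exist an integer $n$, an open subset $V\subset\PP^n_K$ containing all closed points of odd degree, and a smooth projective family $\HH\to V$ of hyperelliptic curves of genus $g$ with the following properties.
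\begin{enumerate}
\item For every place $v$ of $K$, the family has a section over $V_{K_v}$.
\item For every closed point $\theta$ of odd degree, the fiber $\HH_\theta$ violates the Hasse principle over $K(\theta)$. It has no zero-cycle of odd degree, and its Brauer--Manin set is empty.
\item Every hyperelliptic curve of genus $g$ over $\Kbar$ is isomorphic to the fiber above some point of $V(\Kbar)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{line}
Let $K$ be a number field, and let $H_1,\dots,H_r$ be hyperelliptic curves of genus $g\geq1$ over $\Kbar$. There is a smooth projective $K$-surface $Y$ with a fibration $Y\to\PP^1_K$ such that
\begin{itemize}
\item[-] the fibration has a section over every completion of $K$;
\item[-] the fiber above each closed point $\theta$ of odd degree is a smooth curve of genus $g$ violating the Hasse principle over $K(\theta)$;
\item[-] each $H_j$ is isomorphic to a geometric fiber.
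\end{itemize}
Taking $H_1\not\simeq H_2$ gives a positive answer to the problem above.
\end{cor}

Both statements are unconditional. To our knowledge, property (3) is new for every $g\geq2$, even over $\Q$.

One can exclude rational points on a curve by mapping it to a variety that has none. This idea was used by Coray and Manoil \cite{CM}, and again in \cite{CTP,DQ,HuangLiang}. Our target is an arbitrary Ch\^atelet surface violating the Hasse principle. Its bisections include, geometrically, all hyperelliptic curves. The main step is to make a large rational family of these bisections locally soluble all at once. We do so by giving them points over three fixed quadratic fields, chosen so that every place of $K$ splits in at least one of the three. No analysis of bad reduction is then needed. We move the singular members away by a base change with small $v$-adic image, a device used in \cite{CTP,Poonen01}. To prescribe fibers in Corollary \ref{line}, we interpolate at closed points as G. Hu and Y. Liang do in \cite[\S3.2]{HuLiang}.

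In \S\ref{prelim} we collect what we need on Ch\^atelet surfaces and hyperelliptic curves, and we find the three quadratic fields. In \S\ref{proof} we construct the family and prove Theorem \ref{main} and Corollary \ref{line}. In \S\ref{further} we give two consequences and discuss the limits of the statement.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $K$ is a number field with ring of integers $\mathcal O_K$, and $K_v$ is its completion at a place $v$. A place is \emph{odd} if it is finite and does not divide $2$. The residue field of a closed point $\theta$ of a $K$-variety is denoted by $K(\theta)$, and the degree of $\theta$ is $[K(\theta):K]$.

\subsection{Ch\^atelet surfaces}
Let $a\in K^*$, and let $P\in K[x]$ be separable of degree $4$. The \emph{Ch\^atelet surface} with affine equation
\begin{equation}\label{chatelet}
y^2-az^2=P(x)
\end{equation}
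is the smooth projective conic bundle over $\PP^1$ obtained by gluing
\[
y^2-az^2=P(x)u^2\qquad\text{and}\qquad y^2-az^2=x'^4P(1/x')u'^2
\]
along $x'=1/x$ and $u'=x^2u$. Both pieces lie in $\Aff^1\times\PP^2$.

We use three known results.

\begin{thm}[{Poonen \cite[Proposition 5.1]{Poonen09}}]\label{existence}
Over every number field there is a Ch\^atelet surface violating the Hasse principle.
\end{thm}

\begin{thm}[{Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[Theorem 8.11]{CTSSD}}]\label{ctssd}
A Ch\^atelet surface over a number field has a rational point if its Brauer--Manin set is nonempty.
\end{thm}

\begin{thm}[{Amer, Brumer \cite{Brumer}; see also \cite[\S4]{CTM}}]\label{amerbrumer}
If two quadratic forms over a field of characteristic different from $2$ have a common nontrivial zero over an extension of odd degree, then they have one over the field itself.
\end{thm}

From now on we fix a Ch\^atelet surface $X$ over $K$, with equation \eqref{chatelet}, that violates the Hasse principle. The constant $a$ is not a square in $K$, since otherwise $(\sqrt a:1:0)$ would be a rational point of each rational fiber.

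\begin{lem}\label{noodd}
If $L/K$ is an extension of odd degree, then $X(L)=\varnothing$.
\end{lem}

\begin{proof}
Choose a ternary quadratic form $p$ over $K$ with $p(s^2,st,t^2)=t^4P(s/t)$. Suppose that $X$ has an $L$-point. As $a$ is not a square in $L$, the coordinate $u$ or $u'$ of this point is nonzero. Hence $y^2-az^2=p(s^2,st,t^2)$ has a solution in $L$ with $(s,t)\neq(0,0)$. The system
\[
y^2-az^2=p(u_0,u_1,u_2),\qquad u_0u_2=u_1^2
\]
therefore has a nontrivial solution in $L$, and so in $K$ by Theorem \ref{amerbrumer}. For this solution $(u_0,u_1,u_2)\neq0$, because $a$ is not a square. Thus $(u_0,u_1,u_2)=\lambda(s^2,st,t^2)$ with $\lambda\in K^*$ and $(s:t)\in\PP^1(K)$. Dividing the solution by $\lambda$ gives a $K$-point of $X$, a contradiction.
\end{proof}

\subsection{Hyperelliptic curves}\label{hyper}
Let $U$ be a $K$-scheme, and let $F\in\mathcal O(U)[x]$ have degree at most $2g+2$. We write $\Delta(F)$ for the discriminant of $F$ regarded as a binary form of degree $2g+2$. If $\Delta(F)$ is invertible, the affine curves
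\[
w^2=F(x)\qquad\text{and}\qquad w'^2=x'^{2g+2}F(1/x')
\]
glue along $x'=1/x$ and $w'=w/x^{g+1}$ to a smooth projective family of hyperelliptic curves of genus $g$ over $U$. We refer to it by the equation $w^2=F(x)$.

Every hyperelliptic curve of genus $g$ over $\Kbar$ has such an equation. After a change of coordinate on $\PP^1$, we may assume that $F$ has degree $2g+2$ and has no root in a given finite set.

\subsection{Local calculations with Hilbert symbols}
For $c,c'\in K_v^*$, the Hilbert symbol $(c,c')_v\in\{\pm1\}$ equals $1$ exactly when the form $\langle1,-c,-c'\rangle$ is isotropic over $K_v$. It is symmetric and bimultiplicative, and $(c,-c)_v=1$. Suppose that $v$ is odd and that $c$ is a unit. Then $(c,c')_v=1$ for every unit $c'$, and for a uniformizer $c'$ we have $(c,c')_v=1$ if and only if $c$ is a square. For $c,c'\in K^*$ the product formula $\prod_v(c,c')_v=1$ holds. See \cite[Chapitre XIV]{Serre}.

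For $c,d\in K^*$, the conic $dw^2-a\alpha^2=c\beta^2$, with coordinates $(w:\alpha:\beta)$, has a $K_v$-point if and only if the symbol
\begin{equation}\label{symbol}
(ad,cd)_v=(a,c)_v\,(d,-ac)_v
\end{equation}
equals $1$.

\begin{prop}\label{three}
There exist $b\in K^*$ and distinct $x_1,x_2,x_3\in K$, with $P_i:=P(x_i)\neq0$, such that the elements
\[
d_1=a,\qquad d_2=b,\qquad d_3=ab
\]
have the following properties.
\begin{enumerate}
\item For every place $v$, at least one $d_i$ is a square in $K_v$.
\item For each $i$, there are $\omega_i\in K^*$ and $\alpha_i\in K$ with $d_i\omega_i^2-a\alpha_i^2=P_i$.
\end{enumerate}
\end{prop}

\begin{proof}
For each place $v$, the set $X(K_v)$ is nonempty, hence Zariski dense by the implicit function theorem. So
\[
D_v=\{x\in K_v:\ P(x)\neq0,\ (a,P(x))_v=1\}
\]
is a nonempty open subset of $K_v$.

\smallskip
\textbf{Choice of the $x_i$.}
Let $S_0$ consist of the archimedean places, the places above $2$, and the finite places where $a$ is not a unit. By weak approximation, choose $x_2\in K$ lying in $D_v$ for all $v\in S_0$. The set
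\[
R=\{v:\ (a,P_2)_v=-1\}
\]
is finite and disjoint from $S_0$. Again by weak approximation, choose $x_3\neq x_2$ with $P(x_3)\neq0$ lying in $D_v$ for all $v\in R$. Let $x_1$ be any other element of $K$ with $P(x_1)\neq0$.

\smallskip
\textbf{Choice of $b$.}
Let $S\supset S_0\cup R$ be a finite set of places outside which $P_2$ and $P_3$ are units. Since $a$ is a unit at the places of $R$, there is a totally positive $b_0\in\mathcal O_K$, a unit at the finite places of $S$, such that
\begin{equation}\label{bcond}
b_0\in aK_v^{*2}\ \text{ for }v\in R,\qquad b_0\in K_v^{*2}\ \text{ for }v\in S\setminus R.
\end{equation}
Let $\mathfrak m$ be a modulus supported on $S$ such that every element congruent to $1$ modulo $\mathfrak m$ is a square at all places of $S$. By Dirichlet's theorem, the ray class of $(b_0)$ modulo $\mathfrak m$ contains a prime ideal $\mathfrak q\notin S$. Thus $\mathfrak q=(b)$ for an element $b$ that also satisfies \eqref{bcond}.

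\smallskip
\textbf{Verification.}
We claim that for every place $v$,
\begin{equation}\label{claim}
(b,a)_v=1,\qquad (a,P_2)_v\,(b,-aP_2)_v=1,\qquad (b,-aP_3)_v=1.
\end{equation}
\begin{itemize}
\item[-] For $v\in S\setminus R$, the element $b$ is a square and $(a,P_2)_v=1$.
\item[-] For $v\in R$, we may replace $b$ by $a$. The three expressions become $(a,a)_v$, $(a,-a)_v$ and $(a,P_3)_v$. The first is $1$ because $v$ is odd and $a$ is a unit. The second is always $1$. The third is $1$ because $x_3\in D_v$.
\item[-] For $v\notin S\cup\{\mathfrak q\}$, the place is odd and all entries are units.
\item[-] For $v=\mathfrak q$, the three equalities now follow from the product formula.
\end{itemize}

We prove (1). At the places of $S$, either $b$ or $ab$ is a square. At $\mathfrak q$, the element $b$ is a uniformizer and $(b,a)_{\mathfrak q}=1$, so $a$ is a square. At any other place, $a$ and $b$ are units and the unit group modulo squares has order $2$. So one of $a$, $b$, $ab$ is a square.

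We prove (2). For $(c,d)=(P_i,d_i)$ with $i=1,2,3$, the symbol \eqref{symbol} equals, respectively,
\[
(a,-a)_v,\qquad (a,P_2)_v\,(b,-aP_2)_v,\qquad (a,-a)_v\,(b,-aP_3)_v.
\]
All three are $1$ by \eqref{claim}. By the Hasse--Minkowski theorem, the smooth conic $d_iw^2-a\alpha^2=P_i\beta^2$ has a $K$-point. It then has infinitely many, and we choose one with $w\beta\neq0$.
\end{proof}

We fix $x_i$, $P_i$, $d_i$, $\omega_i$ and $\alpha_i$ as in Proposition \ref{three}.

\section{Proof of the main result}\label{proof}

We fix an integer $g\geq1$. We first describe curves of genus $g$ mapping to $X$, then build a rational parameter space of locally soluble ones, and finally change the base.

\subsection{Hyperelliptic curves mapping to a Ch\^atelet surface}
We consider triples $(A,B,C)$ of polynomials in $x$ satisfying
\begin{equation}\label{degrees}
\deg A\leq g+1,\qquad \deg B\leq g-1,\qquad \deg C\leq g-1.
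\end{equation}
To such a triple we attach the polynomial
\begin{equation}\label{defF}
F=aA^2+P\cdot(B^2-aC^2),
\end{equation}
which has degree at most $2g+2$.

\begin{lem}\label{maptoX}
Let $L$ be a field containing $K$. Let $(A,B,C)$ be a triple over $L$ with $\Delta(F)\neq0$. Then the curve $w^2=F(x)$ admits an $L$-morphism to $X_L$.
\end{lem}

\begin{proof}
Put $N=B^2-aC^2$. It is nonzero, since otherwise $F=aA^2$ and $\Delta(F)=0$. In the function field of the curve we have $w^2-aA^2=PN$. Set
\[
y=\frac{wB-aAC}{N},\qquad z=\frac{AB-wC}{N}.
\]
Then
\[
y^2-az^2=\frac{(w^2-aA^2)(B^2-aC^2)}{N^2}=P(x).
\]
This defines a rational map to $X_L$. It extends to a morphism because the curve is smooth and $X_L$ is proper.
\end{proof}

\begin{lem}\label{allcurves}
Every hyperelliptic curve of genus $g$ over $\Kbar$ has an equation $w^2=F(x)$, where $F$ is attached to a triple $(A,B,C)$ over $\Kbar$ and $\Delta(F)\neq0$. Moreover, we can require that
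\begin{itemize}
\item[-] $B=1$ and $C=0$, if $g=1$;
\item[-] $F(x_1)F(x_2)F(x_3)\neq0$, if $g\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $g\geq2$. Choose an equation $w^2=F(x)$ with $F$ separable of degree $2g+2$ and nonzero at $x_1,x_2,x_3$. Lagrange interpolation at the four roots of $P$ gives a polynomial $A$ of degree at most $3\leq g+1$ with $aA^2\equiv F\pmod P$. The quotient $(F-aA^2)/P$ has degree at most $2g-2$. It is therefore a product $G_1G_2$ of two polynomials over $\Kbar$ of degree at most $g-1$. Put
\[
B=\frac{G_1+G_2}{2},\qquad C=\frac{G_1-G_2}{2\sqrt a}.
\]
Then $B^2-aC^2=G_1G_2$, and \eqref{defF} holds.

Suppose that $g=1$. Write $P=p_1p_2$ over $\Kbar$, with $p_1$ and $p_2$ coprime separable quadratics, which we regard as binary forms. The map $p_1/p_2$ has degree $2$, so it has two ramification points. Hence the pencil spanned by $p_1$ and $p_2$ is spanned by the squares of two independent linear forms $\xi$ and $\eta$. After rescaling these forms, we have
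\[
p_1=\xi^2-\eta^2,\qquad p_2=\lambda\xi^2-\mu\eta^2,\qquad\lambda\neq\mu.
\]
For $k\in\Kbar\setminus\{0,1\}$, put $s=(\mu-k\lambda)/(k-1)$ and $A=\sqrt{s/a}\;p_1$. Then
\[
aA^2+P=p_1(p_2+sp_1)=\frac{\mu-\lambda}{k-1}\,(\xi^2-\eta^2)(\xi^2-k\eta^2).
\]
The four roots of this form are distinct. In a suitable order their cross-ratio is $(1-\sqrt k)^2/(1+\sqrt k)^2$, which takes every value in $\Kbar\setminus\{0,1\}$ as $k$ varies. So every curve of genus one occurs.
\end{proof}

\subsection{Lagrange interpolation at three points}
We now require $F(x_i)$ to be $d_i$ times a square for $i=1,2,3$. The next proposition shows that this can be done over a rational parameter space without losing any geometric isomorphism class.

\begin{prop}\label{parameters}
There exist a nonempty open subset $U\subset\Aff^n_K$, polynomials $A,B,C\in\mathcal O(U)[x]$ satisfying \eqref{degrees}, and functions $w_1,w_2,w_3\in\mathcal O(U)$ such that, with $F$ as in \eqref{defF},
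\begin{enumerate}
\item $\Delta(F)$ is invertible on $U$;
\item $F(x_i)=d_iw_i^2$ for $i=1,2,3$;
\item every hyperelliptic curve of genus $g$ over $\Kbar$ is isomorphic to the fiber of $w^2=F(x)$ above a point of $U(\Kbar)$.
\end{enumerate}
One can take $n=3$ if $g=1$, and $n=3g+2$ if $g\geq2$.
\end{prop}

\begin{proof}
It suffices to find data satisfying (2) on a variety $U_0$ isomorphic to an open subset of $\Aff^n_K$, such that every triple provided by Lemma \ref{allcurves} comes from a point of $U_0(\Kbar)$. We then take for $U$ the locus in $U_0$ where $\Delta(F)\neq0$.

\smallskip
\textbf{The case $g=1$.}
Let $\Gamma_i$ be the affine conic $d_iw^2-a\alpha^2=P_i$ with the $K$-point $(\omega_i,\alpha_i)$ removed. Projection from that point identifies $\Gamma_i$ with an open subset of $\Aff^1_K$. Put
\[
U_0=\Gamma_1\times\Gamma_2\times\Gamma_3,
\]
and denote the coordinates on the $i$-th factor by $(w_i,A_i)$. Let $A$ be the polynomial of degree at most $2$ with $A(x_i)=A_i$, and let $B=1$ and $C=0$. Then $F(x_i)=aA_i^2+P_i=d_iw_i^2$.

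Conversely, let $A\in\Kbar[x]$ have degree at most $2$. Choose $w_i\in\Kbar$ with $d_iw_i^2=aA(x_i)^2+P_i$. Since $\omega_i\neq0$, we can choose the sign so that $w_i\neq\omega_i$. Then $(w_i,A(x_i))\in\Gamma_i(\Kbar)$, so the triple $(A,1,0)$ comes from $U_0(\Kbar)$.

\smallskip
\textbf{The case $g\geq2$.}
For $i=2,3$, consider the forms
\begin{align*}
q_i(w,\alpha,\beta,\gamma)&=d_iw^2-a\alpha^2-P_i(\beta^2-a\gamma^2),\\
\ell_i(w,\alpha,\beta,\gamma)&=d_i\omega_iw-a\alpha_i\alpha-P_i\beta.
\end{align*}
The quadratic form $q_i$ is nondegenerate. The vector $(\omega_i,\alpha_i,1,0)$ is isotropic for it, and $\ell_i$ is the pairing with this vector. Completing the vector to a hyperbolic pair, we obtain linear coordinates $(\ell_i,m,z_1,z_2)$ over $K$ in which $q_i=\ell_im+q_i'(z_1,z_2)$. Solving for $m$ shows that
\[
Q_i:=\{q_i=0,\ \ell_i\neq0\}\simeq\Gm\times\Aff^2.
\]

Let $U_0$ be the variety of tuples $(A,B,C,w_1,w_2,w_3)$ satisfying \eqref{degrees} and the conditions
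\begin{gather}
e_i:=\bigl(w_i,A(x_i),B(x_i),C(x_i)\bigr)\in Q_i\qquad(i=2,3),\label{cond23}\\
F(x_1)=aw_1^2,\qquad s:=w_1+A(x_1)\neq0.\label{cond1}
\end{gather}
The equation $q_i(e_i)=0$ says that $F(x_i)=d_iw_i^2$, so (2) holds on $U_0$.

Let $B^\flat$ and $C^\flat$ be the quotients in the Euclidean division of $B$ and $C$ by $(x-x_2)(x-x_3)$. Each has $g-2$ coefficients. Let $A^\flat$ be the quotient of $A$ by $(x-x_1)(x-x_2)(x-x_3)$, which has $g-1$ coefficients. We claim that
\[
(e_2,e_3,s,A^\flat,B^\flat,C^\flat)\colon\ U_0\longrightarrow Q_2\times Q_3\times\Gm\times\Aff^{3g-5}
\]
is an isomorphism. To construct the inverse, first recover $B$ and $C$ from $B^\flat$, $C^\flat$ and their values at $x_2$ and $x_3$. The equation in \eqref{cond1} is equivalent to
\[
w_1-A(x_1)=\frac{P_1\bigl(B(x_1)^2-aC(x_1)^2\bigr)}{as}.
\]
Together with $s=w_1+A(x_1)$, this determines $w_1$ and $A(x_1)$. Finally, recover $A$ from $A^\flat$ and its values at $x_1,x_2,x_3$. Each step is given by regular functions over $K$, which proves the claim. Thus $U_0\simeq\Gm^3\times\Aff^{3g-1}$.

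Now let $(A,B,C)$ be a triple over $\Kbar$ with $F(x_1)F(x_2)F(x_3)\neq0$. Choose $w_i$ with $d_iw_i^2=F(x_i)$, so that $w_i\neq0$. Replacing $w_1$ by $-w_1$ changes $s$ by $-2w_1\neq0$. For $i=2,3$, replacing $w_i$ by $-w_i$ changes $\ell_i(e_i)$ by $-2d_i\omega_iw_i\neq0$. For suitable signs, $s$, $\ell_2(e_2)$ and $\ell_3(e_3)$ are therefore all nonzero. Then \eqref{cond23} and \eqref{cond1} hold, and the triple comes from $U_0(\Kbar)$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Construction of the base $V$.}
The complement of $U$ in $\PP^n$ contains rational points. The following lemma replaces $U$ by an open set whose complement has no point of odd degree.

\begin{lem}\label{avoid}
Let $U$ be a nonempty open subset of $\Aff^n_K\subset\PP^n_K$. There is a surjective $K$-morphism $\rho\colon\PP^n\to\PP^n$ that sends every closed point of odd degree into $U$.
\end{lem}

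\begin{proof}
After a translation we may assume that $0\in U$. Choose a polynomial $\delta\in K[z_1,\dots,z_n]$ that vanishes on $\Aff^n\setminus U$ and satisfies $\delta(0)=1$. Choose a finite place $v$ at which the coefficients of $\delta$ are integral. Let $\kappa$ be its residue field, and let $\pi\in\mathcal O_K$ be nonzero with $v(\pi)>0$.

Let $d\geq n+1$ be a power of $2$, and let $\kappa_d/\kappa$ be the extension of degree $d$. Choose elements $\varepsilon_0,\dots,\varepsilon_n$ of $\kappa_d$ that are linearly independent over $\kappa$. Consider the form
\[
\overline G(t_0,\dots,t_n)=N_{\kappa_d/\kappa}(t_0\varepsilon_0+\dots+t_n\varepsilon_n),
\]
of degree $d$ over $\kappa$. If $\kappa'/\kappa$ has odd degree, then $\kappa_d\otimes_\kappa\kappa'$ is a field in which the $\varepsilon_j$ are linearly independent over $\kappa'$. Hence $\overline G$ has no nontrivial zero over $\kappa'$.

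Lift $\overline G$ to a form $G$ of degree $d$ over $\mathcal O_K$, and put
\[
\rho(t_0:\dots:t_n)=\bigl(G(t):\pi t_1^d:\dots:\pi t_n^d\bigr).
\]
These forms have no common zero in $\PP^n(\Kbar)$, because $G(1,0,\dots,0)\neq0$. So $\rho$ is a nonconstant endomorphism of $\PP^n$, and it is finite and surjective.

Let $\theta$ be a closed point of odd degree, and put $L=K(\theta)$. The local degrees of $L$ above $v$ add up to $[L:K]$, so some place $v'\mid v$ has odd residue degree. Choose homogeneous coordinates $t_j$ of $\theta$ that are integral at $v'$, with at least one of them a unit. Then $G(t)$ is a unit at $v'$. The point $\rho(\theta)$ therefore lies in $\Aff^n$, and its coordinates $z_j=\pi t_j^d/G(t)$ have positive valuation at $v'$. It follows that $\delta(z)\equiv1$ modulo $v'$. In particular $\delta(z)\neq0$, so $\rho(\theta)\in U$.
\end{proof}

\subsubsection{Construction of $\HH\to V$ and its arithmetic.}
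Take $U$ and $F$ from Proposition \ref{parameters}, and take $\rho$ from Lemma \ref{avoid}. The open set $V=\rho^{-1}(U)$ contains all closed points of $\PP^n$ of odd degree. Let $\HH\to V$ be the pull-back by $\rho$ of the family $w^2=F(x)$. By \S\ref{hyper}, it is a smooth projective family of hyperelliptic curves of genus $g$.

\smallskip
\textbf{Local points.}
By Proposition \ref{parameters}(2), the formula
\begin{equation}\label{section}
(x,w)=\bigl(x_i,\ \sqrt{d_i}\cdot\rho^*w_i\bigr)
\end{equation}
defines a section of $\HH\to V$ over $K(\sqrt{d_i})$. By Proposition \ref{three}(1), each $K_v$ contains one of these three fields. This proves (1). In particular, the fiber above any closed point $\theta\in V$ has a point over every completion of $K(\theta)$.

\smallskip
\textbf{Global points.}
Let $\theta$ have odd degree, and put $L=K(\theta)$. Lemma \ref{maptoX} gives an $L$-morphism $\HH_\theta\to X_L$. A zero-cycle of odd degree on $\HH_\theta$ would involve a closed point of odd degree over $L$. Its residue field would have odd degree over $K$, and $X$ would have a point over that field. This contradicts Lemma \ref{noodd}. So there is no such cycle, and $\HH_\theta$ violates the Hasse principle over $L$.

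Since $X(L)=\varnothing$, Theorem \ref{ctssd} shows that the Brauer--Manin set of $X_L$ is empty. By functoriality, so is that of $\HH_\theta$. This proves (2).

\smallskip
\textbf{Geometric fibers.}
The map $\rho\colon V(\Kbar)\to U(\Kbar)$ is surjective, so (3) follows from Proposition \ref{parameters}(3). This proves Theorem \ref{main}.\qed

\subsubsection{Construction of $Y\to\PP^1$ and conclusion.}
We prove Corollary \ref{line}. By Theorem \ref{main}(3), each $H_j$ is the fiber above a geometric point of $V$. Let $\sigma_j\in V$ be the corresponding closed point. Choose a $K$-hyperplane of $\PP^n$ avoiding all the $\sigma_j$, and identify its complement with $\Aff^n_K$.

By the primitive element theorem, there are closed points $\theta_j\in\Aff^1_K$ with $K(\theta_j)\simeq K(\sigma_j)$. Translating them by elements of $K$, we make them pairwise distinct. The map
\[
K[t]\longrightarrow\prod_{j=1}^rK(\theta_j)
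\]
is then surjective, by the Chinese remainder theorem. So there is a $K$-morphism $\Aff^1\to\Aff^n$ sending each $\theta_j$ to $\sigma_j$. Extend it to a morphism $\psi\colon\PP^1\to\PP^n$. As $\psi$ is defined over $K$, its image contains every geometric point above $\sigma_j$.

For a closed point $\theta\in\PP^1$, the field $K(\psi(\theta))$ is a subfield of $K(\theta)$. Hence $W=\psi^{-1}(V)$ contains all closed points of odd degree. By resolution of singularities, the pull-back of $\HH$ to $W$ extends to a fibration $Y\to\PP^1$ with $Y$ smooth and projective. Its sections over $W_{K_v}$ extend to $\PP^1_{K_v}$ by properness. Its fiber above a closed point $\theta$ of odd degree is the base change of $\HH_{\psi(\theta)}$ to $K(\theta)$, an extension of odd degree. By Theorem \ref{main}(2), this fiber violates the Hasse principle. Each $H_j$ is a geometric fiber by construction.\qed

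\section{Further discussion}\label{further}

Since $V(K)=\PP^n(K)$ is Zariski dense in $V$, Theorem \ref{main} shows that the hyperelliptic curves of genus $g$ over $K$ violating the Hasse principle are Zariski dense in their moduli space.

The theorem also gives algebraic families of nonzero elements of Tate--Shafarevich groups, the subject of \cite{CTP}, in every dimension and over every number field.

\begin{cor}
Let $\theta$ be a closed point of $\PP^n_K$ of odd degree. The class of $\Pic^1_{\HH_\theta}$ is an element of order $2$ in the Tate--Shafarevich group of the Jacobian of $\HH_\theta$.
\end{cor}

\begin{proof}
Put $L=K(\theta)$. The torsor is everywhere locally trivial because the curve has local points. Twice its class is the class of $\Pic^2_{\HH_\theta}$, which is trivial because the curve is a double cover of $\PP^1_L$.

The obstruction to representing an $L$-rational divisor class by an $L$-rational divisor lies in $\Br(L)$. It vanishes over every completion, since the curve has local points, and is therefore zero. An $L$-point of $\Pic^1_{\HH_\theta}$ would thus give a zero-cycle of degree one, contrary to Theorem \ref{main}(2).
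\end{proof}

Finally, we comment on the two restrictions in Theorem \ref{main}. The parity condition in (2) cannot be removed for our family: by \eqref{section}, the fiber above $\theta\in V$ has a rational point whenever $K(\theta)$ contains $\sqrt a$. In (3), hyperelliptic curves cannot be replaced by all curves when $g\geq24$. The moduli space of curves of genus $g$ is then of general type \cite{EH}, so no open subset of a projective space dominates it.

\end{document}
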